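\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}

\def\ge{\geqslant}
\def\le{\leqslant}
\newcommand{\ch}{\mathcal H}
\newcommand{\e}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[Quotients and a subalgebra of the $0$-Hecke algebra]{Quotients of Coxeter graphs and a commutative subalgebra of the $0$-Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berenstein, Kazhdan and He attached to the subsets of a finite Coxeter graph a commutative submonoid of the $0$-Hecke monoid. We extend their theorem from subsets to all quotients of the graph: one may delete vertices, delete edges, lower labels and identify vertices. The quotients form a commutative monoid of Bruhat order ideals. The corresponding elements span a commutative subalgebra of the $0$-Hecke algebra, which remains commutative when the centers of all the quotients are adjoined.
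\end{abstract}
\maketitle

\subsection*{1.1} Throughout, $W$ is a finite Coxeter group with simple reflections $s_i$ ($i\in I$), Coxeter matrix $(m_{ij})$, length function $l$ and Bruhat order $\le$. We write $w_J$ for the longest element of the parabolic subgroup $W_J$, and $w_0=w_I$. The $0$-Hecke algebra $\ch$ of Norton \cite{N} is the $\mathbb Q$-algebra generated by idempotents $\pi_i$ subject to the braid relations. It has a basis $\{\pi_w\}$ with $\pi_x\pi_y=\pi_{x*y}$, where $*$ is the Demazure product. The elements $\eta_i=\pi_i-1$ also satisfy the braid relations. They give a second basis $\{\eta_w\}$, and $\pi_w=\sum_{v\le w}\eta_v$.

The elements $w_Jw_0$ form a commutative submonoid of $(W,*)$. This is due to Berenstein and Kazhdan \cite[Proposition 2.30]{BK} for Weyl groups and to He \cite[Theorem 1]{He1} in general. Berenstein, Greenstein and Li \cite[Theorem 1.1]{BGL1}, \cite[Theorem 1.1]{BGL2} later showed that elements of this form are preserved by \emph{light} homomorphisms of $0$-Hecke monoids, that is, by those which send each simple reflection to a simple reflection or to $1$.

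\subsection*{1.2} A \emph{quotient} of $W$ is a surjective light homomorphism $f:(W,*)\to(W_f,*)$, where $W_f$ is a Coxeter group, taken up to isomorphism of the target. It extends to a map $f:\ch\to\ch_f$ of $0$-Hecke algebras. We write $e\preceq f$ if $e$ factors through $f$.

A braid relation between two idempotents implies all the longer ones. So the quotients are exactly the monoids obtained by imposing relations $s_i=1$, relations $s_i=s_j$ and shorter braid relations. Imposing the relations of both $f$ and $g$ gives a quotient $f\wedge g$.

By an \emph{ideal} of $W$ we mean a nonempty lower set for $\le$. Ideals form a monoid under $XY=\{x*y;\ x\in X,\ y\in Y\}$. By \cite[Lemma 1]{He1}, this is also the set of ordinary products $xy$. Let $w_f$ be the longest element of $W_f$, and put
$$U_f=f^{-1}(w_f),\qquad X_f=\{uw_0;\ u\in U_f\},\qquad Z_f=\sum_{v\in X_f}\eta_v.$$
Since $f$ preserves $\le$, the set $X_f$ is an ideal.

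\begin{thm}\label{main}
Let $W$ be a finite Coxeter group.

{\rm(a)} The ideals $X_f$ form a commutative monoid: for any quotients $f,g$ there is a unique quotient $f\star g$ with $$X_fX_g=X_gX_f=X_{f\star g}.$$

{\rm(b)} The elements $Z_f$ span a commutative subalgebra of $\ch$. More precisely, $Z_fZ_g=Z_gZ_f$ is a linear combination of the $Z_e$ with $e\preceq f$ and $e\preceq g$.

{\rm(c)} The elements $aZ_f$, where $f$ is a quotient and $a\in\ch$ has central image in $\ch_f$, span a commutative subalgebra of $\ch$.
\end{thm}

A \emph{subgraph} $\Gamma$ of the Coxeter graph is a subset $J\subset I$ with a Coxeter matrix $(m'_{ij})_{i,j\in J}$ such that $m'_{ij}\le m_{ij}$. It defines a quotient, which sends $s_i$ to $1$ for $i\notin J$.

\begin{cor}\label{cor}
The elements $Z_\Gamma$, where $\Gamma$ runs over all subgraphs, form a basis of a commutative subalgebra of $\ch$.
\end{cor}

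\begin{rmk}
The induced subgraph on $J$ gives the parabolic projection $p_J$, which sends $w$ to the largest element of $W_J$ below $w$. Here $X_{p_J}=\{v\le w_Jw_0\}$ and $Z_{p_J}=\pi_{w_Jw_0}$. Thus the theorem of \cite{BK,He1} treats the products in which both factors are parabolic projections. By Lemma \ref{dual}(2) below, that of \cite{BGL1,BGL2} gives the products in which one factor is. Theorem \ref{main} places no condition on either factor. Already in Corollary \ref{cor}, the dimension rises from $2^n$ to the Fibonacci number $\phi_{2n+1}$ in type $A_n$, and from $256$ to $1660$ in type $E_8$. The algebra in (c) also contains the center of $\ch$, which was described in \cite{He2}.

Our reduction to a key lemma is modelled on \cite{He1}. As there, the key lemma uses the classification of finite Coxeter groups, but no computer calculation is needed. Maps that lower the Coxeter matrix were studied for the weak order by Reading \cite{R}. In type $A$, commuting families in $\ch$ are also known from \cite{FK,FG}; we do not use them, and we do not examine their overlap with ours. In 1.6 we show that two natural further extensions of (a) are false.
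\end{rmk}

\subsection*{1.3} Let $\tau(a)$ be the coefficient of $\pi_{w_0}$ in $a\in\ch$, and let $\nu$ be conjugation by $w_0$. The corresponding objects for $W_f$ are written $\tau$ and $\nu_f$. By \cite[Lemma 1]{He1}, $u*v=w_0$ if and only if $v\ge u^{-1}w_0$. It follows that
\begin{equation}\label{frob}
\tau(\pi_u\eta_v)=\begin{cases}1,&v=u^{-1}w_0,\\0,&\text{otherwise},\end{cases}\qquad \tau(ab)=\tau(\nu(b)a).
\end{equation}
This is the Frobenius structure of \cite{F}. Put $\tau_f=\tau\circ f$. We regard linear forms on $\ch$ as functions on $W$ through the basis $\{\pi_w\}$, so that $\tau_f$ is the characteristic function of $U_f$. For an ideal $X$ put
$$U(X)=\{u;\ w_0\in u*X\}=\{u;\ u^{-1}w_0\in X\}.$$
This set determines $X$. Finally, let $\sigma$ be the anti-automorphism $w\mapsto w_0w^{-1}w_0$, and let $\theta$ be the automorphism $\pi_i\mapsto1-\pi_i$ of $\ch$. Then $\theta(\pi_w)=(-1)^{l(w)}\eta_w$.

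\begin{lem}\label{dual}
Let $f$ be a quotient.

{\rm(1)} $\tau(aZ_f)=\tau_f(a)$ for all $a\in\ch$, and $U(X_f)=U_f$. Both $Z_f$ and $X_f$ are fixed by $\sigma$.

{\rm(2)} There are injective maps $f^*$, on elements of $\ch_f$ and on ideals of $W_f$, such that $aZ_f=f^*(f(a))$ and $YX_f=f^*(f(Y))$. For a quotient $e$ of $W_f$ we have $f^*(Z_e)=Z_{ef}$ and $f^*(X_e)=X_{ef}$.

{\rm(3)} If $e$ is a quotient of $W$ and $\tau_e$ factors through $f$, then $e\preceq f$. In particular, $X_f$ determines $f$.

{\rm(4)} If $f$ sends no $s_i$ to $1$, then $f(\eta_v)=\pm\eta_{f(v)}$ and $\theta(Z_f)=\pm Z_f$.
\end{lem}

Since $U_f=U_f^{-1}$, (1) follows from \eqref{frob} and the definitions. By the subword property, $f$ sends ideals to ideals. From (1) we get $\tau(baZ_f)=\tau(f(b)f(a))$ and $U(YX_f)=f^{-1}(U(f(Y)))$. As the forms $\tau$ are nondegenerate, this gives (2). In (3), $f(u)=f(v)$ implies $\tau(b\,e(\pi_u-\pi_v))=0$ for all $b\in\ch_e$, so $e(u)=e(v)$. In (4), $f$ commutes with $\theta$, and $\tau\theta=\pm\tau$. \qed

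\medskip
The next lemma is the theorem of \cite{BGL1,BGL2} in the form we need. We include a short proof.

\begin{lem}\label{par}
For any quotient $f$ and any $J\subset I$, we have $f(w_Jw_0)=w_Lw_f$ for some set $L$ of simple reflections of $W_f$.
\end{lem}

The element $x=w_Jw_0$ has the following property: for each simple reflection $s$, either $s*x=x$, or $s*x=x*s'$ for a simple reflection $s'$. This property passes to $y=f(x)$. Let $L=\{s;\ sy>y\}$. Then $y^{-1}sy$ is simple for $s\in L$, and $l(w_Ly)=l(w_L)+l(y)$. So the lengths also add in $w_Ly=y\cdot(y^{-1}w_Ly)$. Hence the left descents of $w_Ly$ include both $L$ and the left descents of $y$. Thus $w_Ly=w_f$. \qed

\begin{lem}\label{cox}
Let $W$ be irreducible with Coxeter number $h$, and let $h_f$ be the largest Coxeter number of a component of $W_f$. If $h_f+h_g\le h$, then $X_fX_g=W$. If $h_f+h_g\le h+2$, then $U(X_fX_g)$ contains a Coxeter element.
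\end{lem}

Color the Coxeter graph properly by $\mathbb Z/2$. For $j\in\mathbb Z$, let $c_j$ be the product of the simple reflections of color $j$. Any $h$ consecutive $c_j$ give a reduced expression of $w_0$ \cite[Ch.~V, \S6, Ex.~2]{Bo}. Choosing one preimage of each simple reflection of $W_f$ colors the graph of $W_f$ properly. So the $*$-product of any $h_f$ consecutive $c_j$ lies in $U_f$, and that of any $h-h_f$ consecutive $c_j$ lies in $X_f$. Hence $X_fX_g$ contains the $*$-product of any $2h-h_f-h_g$ consecutive $c_j$. Both assertions follow. \qed

\medskip
Given quotients $f$ and $g$, put $\lambda(a)=\tau(aZ_fZ_g)$, and let $\mu$ be the characteristic function of $U(X_fX_g)$.

\begin{lem}\label{tr}
Let $F$ be $\lambda$ or $\mu$. In {\rm(3)} and {\rm(4)}, assume that $f$ and $g$ send no $s_i$ to $1$.

{\rm(1)} $F$ factors through $f\wedge g$.

{\rm(2)} $F(w_0)=1$, and $F(u)=0$ if $l(u)<l(w_f)+l(w_g)-l(w_0)$.

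{\rm(3)} For $i\in I$, choose $j$ and $\delta(i)$ in $I$ with $f(\nu s_j)=\nu_ff(s_i)$ and $g(s_{\delta(i)})=\nu_gg(s_j)$. Then $F(u*s_i)=F(s_{\delta(i)}*u)$ for all $u$.

{\rm(4)} The set $\mathfrak r=\{a;\ aZ_fZ_g=0\}$ is a $\theta$-stable two-sided ideal of $\ch$. The algebra $R=\ch/\mathfrak r$ has an automorphism with $\pi_i\mapsto\pi_{\delta(i)}$.
\end{lem}

We have $\lambda(u)=\tau_g(\pi_uZ_f)$, and $\mu(u)=1$ if and only if $\{v\le u\}X_f$ meets $U_g$. These depend only on $g(u)$, and by Lemma \ref{dual}(2) they depend only on $f(u)$. This proves (1). For (2), note that $\pi_{w_0}Z_f=\pi_{w_0}$ and that the elements of $X_f$ have length at most $l(w_0)-l(w_f)$.

By \eqref{frob}, $\tau(aZ_f\pi_j)=\tau_f(\nu(\pi_j)a)=\tau_f(a\pi_i)$, so $Z_f\pi_j=\pi_iZ_f$. For an ideal $X$ we have $\pi_i\sum_{v\in X}\eta_v=\sum_{v\in\{1,s_i\}X}\eta_v$, and similarly on the right. So also $X_f\{1,s_j\}=\{1,s_i\}X_f$. Now (3) follows from $\tau_g(b\pi_j)=\tau_g(\pi_{\delta(i)}b)$.

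We have just seen that $\ch Z_f\subset Z_f\ch$, and the same holds for $g$. So $\mathfrak r$ is two-sided. It is $\theta$-stable by Lemma \ref{dual}(4). Since $\mathfrak r=\{a;\ \lambda(\ch a)=0\}$, the form $\lambda(ab)$ is nondegenerate on $R$. The automorphism in (4) is the map $b\mapsto b'$ defined by $\lambda(ab)=\lambda(b'a)$. \qed

\medskip
Call the pair $(f,g)$ \emph{good} if $\mu=\tau_e$ for some quotient $e$, and $\lambda$ is a linear combination of forms $\tau_{e'}$ with $e'\preceq f,g$. Here $e\preceq f,g$ holds automatically, by Lemmas \ref{tr}(1) and \ref{dual}(3). If $(f,g)$ is good, then $X_fX_g$ and $Z_fZ_g$ are fixed by $\sigma$. So, as in \cite{BK}, we get $X_fX_g=X_gX_f$ and $Z_fZ_g=Z_gZ_f$, and $(g,f)$ is good.

The following quotients will be called \emph{elementary}:
\begin{itemize}
\item a projection $p_{I-\{i\}}$;
\item lowering one entry $m_{ij}\ge3$ by $1$ (a \emph{cut}, if $m_{ij}=3$);
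\item identifying two isolated vertices;
\item identifying two end points that are joined to the same vertex by edges of label $3$ (a \emph{fold}).
\end{itemize}
We call $f$ \emph{plain} if each non-isolated vertex of the graph of $W_f$ has only one preimage in $I$.

\begin{lem}\label{fact}
A quotient $f$ that is not an isomorphism factors through an elementary quotient. If $f$ is plain, the latter can be chosen not to be a fold.
\end{lem}

This is clear if $f$ sends some $s_i$ to $1$, or if the images of two adjacent generators are equal or satisfy a shorter braid relation. Otherwise $f$ identifies two non-adjacent vertices, and they have the same neighbors with the same labels. As the graph is a forest, they are isolated or have a single common neighbor. In the second case the labels are $3$, because $W$ is finite, and $f$ is not plain. \qed

\medskip
Everything now rests on the following lemma, which is proved in 1.5.

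\begin{lem}\label{key}
Any two elementary quotients form a good pair. If neither is a fold, then $\lambda$ is a combination of forms $\tau_e$ with $e\preceq f,g$ and $e$ plain.
\end{lem}

\subsection*{1.4 Proof of Theorem \ref{main} and Corollary \ref{cor}} We show by induction on $|W|$ that every pair is good. This gives (a) and (b). There is nothing to prove if $f$ or $g$ is an isomorphism.

Suppose that $f=f_2f_1$ with $f_1$ elementary, and that $(f_1,g)$ is good. Choose $a\in\ch$ with $f_1(a)=Z_{f_2}$, so that $Z_f=aZ_{f_1}$. The product $Z_{f_1}Z_g$ is a combination of elements $Z_{ef_1}$ with $ef_1\preceq g$, and
$$aZ_{ef_1}=f_1^*(Z_{f_2}Z_e).$$
By induction applied to $W_{f_1}$, this is a combination of elements $Z_{e'f_1}$ with $e'\preceq f_2,e$. These satisfy $e'f_1\preceq f,g$. The same argument works for ideals, with $f_1^{-1}(X_{f_2})$ in place of $a$. So $(f,g)$ is good.

Now let $f$ and $g$ factor through elementary quotients $f_1$ and $g_1$. The pair $(f_1,g_1)$ is good by Lemma \ref{key}. Hence so are $(f,g_1)$, $(g_1,f)$, $(g,f)$ and $(f,g)$, in turn.

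For (c), let $f(a)$ and $g(b)$ be central. By Lemma \ref{dual}(2), $Z_fbZ_g=bZ_fZ_g$, so $aZ_f\cdot bZ_g=abZ_fZ_g$. Similarly $bZ_g\cdot aZ_f=baZ_gZ_f$. The two products agree, because $Z_gZ_f=Z_fZ_g$ and $abZ_f=baZ_f$. By (b) they are combinations of elements $abZ_e$ with $e\preceq f,g$, and for such $e$ the element $e(ab)$ is central. \qed

\medskip
We turn to the corollary. A composite of plain quotients is plain, and $f_2$ is plain whenever $f_2f_1$ is. So the induction above shows that the $Z_f$ with $f$ plain span a subalgebra. If $f$ is plain, then $\tau_f$ is the product of some $\tau_{\Gamma_0}$ and the characteristic functions of conditions ``$\supp(u)$ meets $N$''. Here $N$ runs over the preimages of the isolated vertices. By inclusion and exclusion, $\tau_f$ is a combination of the $\tau_\Gamma$.

To prove linear independence we may assume that $W$ is irreducible. Let $u_\Gamma\in W$ be given by a reduced word for $w_\Gamma$, written one component after another. Suppose that $\tau_{\Gamma'}(u_\Gamma)=1$. Then $l(w_{\Gamma'})\le l(w_\Gamma)$, and each vertex of $\Gamma'$ lies in $\Gamma$. If $\{i,j\}$ is an edge of $\Gamma'$, then $s_is_j$ and $s_js_i$ are both subwords. So $i$ and $j$ lie in one component of $\Gamma$, and $\{i,j\}$ is an edge of $\Gamma$ because the Coxeter graph is a tree. At most one label exceeds $3$, so a subgraph is determined by its vertices, its edges and $l(w_\Gamma)$. Hence the matrix $(\tau_{\Gamma'}(u_\Gamma))$ is unitriangular. \qed

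\subsection*{1.5 Proof of Lemma \ref{key}} The assertion about plain quotients can be read off from the quotients $e$ found in each case.

If $f=p_J$, then $g(w_Jw_0)=w_Lw_g$ by Lemma \ref{par}. So $\lambda=\mu=\tau_{p_Lg}$ by Lemma \ref{dual}(2), and the pair is good. From now on $f$ and $g$ send no $s_i$ to $1$.

If $f$ and $g$ involve disjoint sets of components, then $\lambda=\mu=\tau_{f\wedge g}$. We shall also use the following observation.
\begin{itemize}
\item[(S)] If $\lambda(u)$, for $u\in W_{f\wedge g}$, depends only on $\supp(u)$, then $\lambda$ has the required form.
\end{itemize}
Indeed, the characteristic function of ``$\supp(u)\supset J$'' is $\tau_e$ for a quotient $e$ of $W_{f\wedge g}$ of type $A_1^{|J|}$.

Suppose that $f$ identifies isolated vertices $s,t$, so that $X_f=\{1,s,t\}$, and that $g$ involves one of them. If $g=f$, then $X_fX_g=X_e$, where $e$ sends $s$ and $t$ to $1$. Otherwise $g$ identifies one of them with a third isolated vertex, and $X_fX_g=X_{f\wedge g}$. After removing the components not involved, (S) applies.

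So we may assume that $W$ is irreducible. We first prove two lemmas about a cut $f$. It divides $I$ into connected sets $P$ and $J$. Let $k$ be the end of the deleted edge that lies in $P$, and put $J'=J\cup\{k\}$ and $z=w_Jw_{J'}$. A \emph{character} is an algebra homomorphism to $\mathbb Q$.

\begin{lem}\label{const}
If each character of $R$ is constant on $\{\pi_i;\ i\in P\}$, then $(f,g)$ is good. In particular, this holds if $|P|=1$.
\end{lem}

All simple $\ch$-modules are one-dimensional \cite{N}. The idempotent $1-\pi_{w_P}-\theta(\pi_{w_P})$ is killed by every character of $R$, so it is zero in $R$. Put $x=w_Jw_0$. By Lemma \ref{dual}, $\pi_{w_P}Z_f=\pi_x$ and $\theta(\pi_{w_P})Z_f=\pm\eta_x$. Hence $Z_fZ_g=(\pi_x\pm\eta_x)Z_g$, that is,
\begin{equation}\label{pm}
g(Z_f)=\pi_y\pm\eta_y,\qquad y=g(x)=w_Lw_g\ne1.
\end{equation}
Let $q_L$ be the quotient $W_g\to W_L\times A_1$ that sends all the generators outside $L$ to the generator of $A_1$. Then $U_{q_L}=\{u>w_L\}$, so $X_{q_L}=\{v<y\}$ and $Z_{q_L}=\pi_y-\eta_y$. Thus $Z_fZ_g$ is a combination of $Z_{p_Lg}$ and $Z_{q_Lg}$. Both lie in $\ch Z_fZ_g$, so $p_Lg,\,q_Lg\preceq f$ by Lemma \ref{dual}(3).

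Finally, $g(Z_f)$ is a combination of the $\eta_v$ with $v\in g(X_f)$, and $X_f\subset\{v\le x\}$. So \eqref{pm} shows that $g(X_f)$ is $\{v<y\}$ or $\{v\le y\}$. Hence $X_fX_g$ is $X_{q_Lg}$ or $X_{p_Lg}$. \qed

\begin{lem}\label{mix}
Let $\emptyset\ne M\subset P-\{k\}$. Suppose that $g(\pi_z\eta_{u^{-1}})=0$ whenever
\begin{equation}\label{u}
u\text{ is minimal in }uW_{J'}\quad\text{and}\quad p_P(w_0u)\le w_Pw_M.
\end{equation}
Then for each character $\chi$ of $R$, the set $\{i\in P;\ \chi(\pi_i)=0\}$ is neither $M$ nor $P-M$.
\end{lem}

Put $a=\sum_{w_M\le v\le w_P}\eta_v$. If the set in question is $M$, then $\chi(a)=\pm1$. Since $\mathfrak r$ is $\theta$-stable, it suffices to show that $g(aZ_f)=0$.

Let $S=\{w;\ p_P(w)\le w_Pw_M\}$. By \eqref{frob}, $\tau(\pi_waZ_f)$ is $1$ if $w\in S$ and $p_J(w)=w_J$, and is $0$ otherwise. So $aZ_f$ is the sum of the $\eta_{w^{-1}w_0}$ over these $w$.

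Since $k\notin M$, we have $(w_Pw_M)*s_k=w_Pw_M$. Hence the ideal $S$ is a union of cosets $dW_{J'}$. Take $d$ minimal in its coset. Then $u=w_0dw_{J'}$ satisfies \eqref{u}. For $v\in W_{J'}$, the lengths add in $(dv)^{-1}w_0=(v^{-1}w_{J'})\cdot u^{-1}$. So the coset contributes $b\,\eta_{u^{-1}}$ to $aZ_f$, where
$$b=\sum_{v\in W_{J'},\ p_J(d)*p_J(v)=w_J}\eta_{v^{-1}w_{J'}}.$$
In the $0$-Hecke algebra of $W_{J'}$, the form $c\mapsto\tau(cb)$ factors through $p_J$. Every such form is represented by a left multiple of $Z_{p_J}=\pi_z$. So $b\in\ch\pi_z$, and $g(b\,\eta_{u^{-1}})=0$. \qed

\medskip
We need one more tool. Let $\sim$ be the equivalence relation on a finite Coxeter group generated by $u*v\sim v*u$. It preserves supports. We use three facts from \cite[\S\S3.1--3.2]{GP}.
\begin{itemize}
\item Any element can be brought to minimal length in its conjugacy class by conjugations by simple reflections that do not increase the length.
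\item An element of minimal length with support $K$ lies in a cuspidal class of $W_K$.
\item The elements of minimal length in a cuspidal class are linked by conjugations by simple reflections that preserve the length.
\end{itemize}
If $l(sws)=l(w)$, then $w\sim sws$, and if $l(sws)<l(w)$, then $w\sim sw$. So every element with support $K$ is equivalent to one of a fixed set of minimal length representatives of the cuspidal classes of $W_K$. In type $A$ the only cuspidal class is that of the Coxeter elements. In type $B_n$ the cuspidal classes correspond to the partitions of $n$ \cite[\S3.4]{GP}.

By Lemma \ref{const} and symmetry, we may now disregard cuts that split off a single vertex.

\medskip
{\bf Type $A_n$, two cuts}

Let $f$ and $g$ delete the edges $\{k,k+1\}$ and $\{m,m+1\}$. By symmetry and the diagram automorphism, we may assume that $k\le m$ and $k+m\le n$. Then $\delta(i)\equiv k+m+1-i \pmod n$.

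Let $F$ be $\lambda$ or $\mu$, regarded as a function on words. By Lemma \ref{tr}(3), it is unchanged when $\delta$ is applied to every letter. If $k+m<n$, then $\delta$ sends $k+m$ and $k+m+1$ to $1$ and $n$, so these two letters may be commuted. Hence $F$ is a function on
$$W_{[1,k]}\times W_{[k+1,m]}\times W_{[m+1,k+m]}\times W_{[k+m+1,n]}.$$
The involution $\delta$ exchanges the first and third factors. So
$$F(u_1,u_2,u_3,u_4)=F(\delta(u_3)*u_1,u_2,1,u_4),$$
and $F(u,u_2,1,u_4)$ depends on $u$ only through its $\sim$-class. We may therefore replace $u$ by a Coxeter element of its support, which has length at most $k$. The bound in Lemma \ref{tr}(2) is
$$\tbinom{n+1}2-k(n-k)-m(n-m)=k+\tbinom{m-k+1}2+\tbinom{n-k-m+1}2.$$
So $F$ vanishes unless $u$ has full support and $u_2,u_4$ are longest elements. In that case its value is $F(w_0)=1$. Thus $\lambda=\mu=\tau_e$, where
\begin{equation}\label{A}
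W_e=A_1^k\times A_{m-k}\times A_{n-k-m}
\end{equation}
and the $i$-th factor $A_1$ is the image of $s_i$ and $s_{k+m+1-i}$.

\medskip
{\bf Types $B_n$, $D_n$, $E_n$ and $H_4$, two cuts}

Take for $P$ the side of $f$ that contains neither a branch point nor an edge of label $>3$. Define $P'$ similarly for $g$. After exchanging $f$ and $g$ if necessary, either $P\subset P'$ or $P\cap P'=\emptyset$. In both cases one side $K$ of $g$ is contained in $J$. We verify the hypothesis of Lemma \ref{mix} for every $M$. Then Lemma \ref{const} applies.

Let $u$ satisfy \eqref{u}. We claim that $K\subset\supp(u)$. Let $j\in K$, and write $I-\{j\}=C\sqcup C'$, where $C$ is the component containing $P$. The Coxeter numbers of $C$, $P$ and $I$ are as follows.
$$\begin{array}{c|cccccc}
&B_n&D_n&E_6&E_7&E_8&H_4\\ \hline
h_C\le&n&n&8&12&18&4\\
h_P\le&n-1&n-2&3&4&5&3\\
h=&2n&2n-2&12&18&30&30
\end{array}$$
So $h_C+h_P\le h$, and Lemma \ref{cox} gives $p_P(w_0w_C)=w_P$. If $j\notin\supp(u)$, then $(w_0u)*w_{C'}\ge w_0w_C$. Since $p_P(w_{C'})=1$, we get $p_P(w_0u)=w_P$, contrary to \eqref{u}. This proves the claim.

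As $J'$ is connected, $z$ has support $J'$. So $p_K(z)=w_Lw_K$ with $L\ne K$, by Lemma \ref{par}. The algebra $\ch_g$ is the tensor product of the algebras of $K$ and $I-K$, and the first tensor factor of $g(\pi_z\eta_{u^{-1}})$ is $\pm\pi_{w_Lw_K}\eta_v$, where $\supp(v)=K$. For every $v'\in W_K$ with support $K$ we have $p_L(\eta_{v'})=0$, and hence $\eta_{v'}\pi_{w_Lw_K}=0$. Applying the anti-automorphism $\sigma$ of $W_K$ gives $\pi_{w_Lw_K}\eta_v=0$, as required.

\medskip
{\bf Types $B_n$ and $D_{n+1}$, a cut and the quotient of type $A_n$}

We number the vertices as in \cite{Bo}, and let $W$ act by signed permutations of $\e_1,\e_2,\dots$. Here $g$ lowers the label $4$ or identifies $n$ with $n+1$, and $P=[1,k]$ with $2\le k\le n-2$. Put $r=n-k$. Let $z_j=s_j\cdots s_{n-1}s_ns_{n-1}\cdots s_j$, with $s_n$ replaced by $s_ns_{n+1}$ in type $D$. Then $z=z_k$, and $s_n$ is a right descent of $g(z)$.

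Fix $i<k$. Let $\rho_w(b)$ be the number of $a\le i$ with $w\e_a\in\{\e_1,\dots,\e_b\}$. We first show that
\begin{equation}\label{rk}
\rho_{p_P(w)}(b)\le\max\{\rho_w(b),\ i+b-k-1\}\qquad(0\le b\le k+1).
\end{equation}
This is trivial for $w=1$ and for $b=k+1$. For $b\le k$, passing from $w$ to $s_jw>w$ changes neither side unless $j=b$. For every $x\in W$ we have $\rho_x(b)\ge\max\{\rho_x(b-1),\rho_x(b+1)-1\}$, with equality if $x\in W_P$ and $s_bx<x$. Applying this to $s_bw$ and $p_P(s_bw)$, we obtain \eqref{rk} at $b$ from \eqref{rk} at $b\pm1$. So \eqref{rk} holds by induction on $l(w)$.

Now suppose that $M$ contains some $i\ge k-r$, and let $u$ satisfy \eqref{u}. Since $p_P(w_0u)\le w_Ps_i$, we have $\rho_{p_P(w_0u)}(k+1-i)\ge1$. By \eqref{rk}, there are $a<k$ and $b\le k+1-i\le r+1$ with $u\e_a=-\e_b$. Among all $a<k$ with $u\e_a$ negative, choose the one for which $b$ is smallest.

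As $u$ is minimal in $uW_{J'}$, we have $u\e_j=\e_{u_j}$ for $k\le j\le n$, with $u_k<\dots<u_n$. In type $D$ we also have $u\e_{n+1}=\pm\e_{u_{n+1}}$ with $u_{n+1}>u_n$. The $r+1$ numbers $u_k,\dots,u_n$ differ from $b$, and $b\le r+1$. So $u_n>b$. Therefore $u$ makes the following roots negative:
$$\e_a-\e_j\ (a<j<n),\qquad \e_a\pm\e_j\ (j\ge n),\qquad \e_a\ (\text{in type }B).$$
These are exactly the inversions of $x=z_{n-1}s_{n-2}\cdots s_a$, so $u\in W*x$. Now $s_n$ is a right descent of $g(x)=s_{n-1}s_ns_{n-1}s_{n-2}\cdots s_a$, and hence of $g(u)$. Since $\pi_n\eta_n=0$, we get $g(\pi_z\eta_{u^{-1}})=0$.

By Lemma \ref{mix}, every character of $R$ is constant on the $\pi_i$ with $\max\{1,k-r\}\le i\le k$. Suppose that some character separates $\pi_i$ from $\pi_{i+1}$ with $i<k$, and take the largest such $i$. Then $i+r<k$. We have $\delta(j)=j+r$ for $j\le k$. So by Lemma \ref{tr}(4), another character separates $\pi_{i+r}$ from $\pi_{i+r+1}$. This is a contradiction, and Lemma \ref{const} applies.

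\medskip
{\bf Types $B_n$, $D_{n+1}$ and $F_4$, two quotients of type $A$}

This case includes the fold of $A_3=D_3$. If $f=g$, we may take $\delta=1$. Then $\lambda$ and $\mu$ are constant on the $\sim$-classes of $W_f$, so they depend only on the support. If $f\ne g$, then these are two folds of $D_4$, and $W_{f\wedge g}$ has type $A_2$. Since $\delta$ fixes the central vertex, we reach the same conclusion. So (S) applies, and it remains to find $\mu$.

In type $B_n$ the bound in Lemma \ref{tr}(2) is $n$. So $\lambda=\mu=\tau_e$ with $W_e=A_1^n$. In type $F_4$, Lemma \ref{cox} gives $X_fX_g=W=X_{p_\emptyset}$.

In type $D_{n+1}$, number the vertices so that $f$ identifies $n$ with $n+1$, and $g$ identifies $n+1$ with some other vertex. Then $w_{[1,n]}\in U_g$, so $X_g$ contains
$$w_{[1,n]}w_0=s_{n+1}(s_{n-1}s_n)(s_{n-2}s_{n-1}s_{n+1})\cdots.$$
There are $n$ factors here, and they end alternately in $s_{n+1}$ and $s_n$ \cite[1.5]{He1}. The image under $f$ is $s_n(s_{n-1}s_n)\cdots(s_1\cdots s_n)=w_f$. Hence $X_gX_f=W$, and applying $\sigma$ gives $X_fX_g=W$.

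\medskip
{\bf Types $H_3$ and $H_4$}

Number the vertices along the path so that $m_{n-1,n}=5$, and let $g$ be the quotient of type $B_n$. In type $H_4$, Lemma \ref{cox} gives $X_fX_g=W$ in both of the cases below.

Suppose first that $n=4$ and that $f$ deletes the edge $\{2,3\}$. Then $W_{f\wedge g}=A_2\times B_2$ and $\delta=(12)(34)$. So $\lambda(u_1,u_2)$ depends only on $l(u_1)$ and $l(u_2)$. It is therefore a combination of the characteristic functions of ``$l(u_1)\ge a$ and $l(u_2)\ge b$''. These are the $\tau_e$ with $W_e=I_2(a)\times I_2(b)$, where $I_2(1)=A_1$ and $I_2(0)$ is trivial.

Now let $f=g$. Then $\delta=1$, so $\lambda$ and $\mu$ are constant on the $\sim$-classes of $B_n$. For $m\in\{0,2,\dots,n\}$ put $K_m=[n-m+1,n]$, and for $K\supset K_m$ put
$$x_{K,m}=\Bigl(\prod_{i\in K-K_m}s_i\Bigr)w_{K_m}.$$
These elements represent all the $\sim$-classes, except for the class of $x'=s_1s_3s_4z_2$ when $n=4$, which belongs to the partition $(2,2)$. Here $z_j\in B_n$ is as above.

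Let $\tau_{K,m}$ be the characteristic function of ``$\supp(u)\supset K$ and $u\ge w_{K_m}$''. It is $\tau_e$ with $W_e=A_1^{|K|-m}\times B_m$, and it is constant on $\sim$-classes because $\nu_e=1$. We have $\tau_{K,m}(x_{K',m'})=1$ if and only if $K\subset K'$ and $m\le m'$. Also $\tau_{K,m}(x')=\tau_{K,m}(x_{I,2})$. So $\lambda$ has the required form if $n=3$, and for $n=4$ it suffices to prove that $\lambda(x')=\lambda(x_{I,2})$.

Let $n=4$ and $K=\{2,3,4\}$. Then $f^*(\pi_{z_1})=Z_{p_Kf}$, and this lies in $\ch Z_{p_K}$ because $p_Kf\preceq p_K$. Since $10+8\le30$, Lemma \ref{cox} gives $Z_{p_K}Z_f=\pi_{w_0}$. So $f^*(\pi_{z_1})Z_f$ is a multiple of $\pi_{w_0}$, and $\lambda(v*z_1)$ does not depend on $v\in B_4$. It remains to note that $s_3s_4*z_1=x's_1\sim x'$, and that
$$s_4*z_1\sim s_1s_2w_{K_2}s_2\sim s_2s_1s_2w_{K_2}=s_1s_2w_{K_2}s_1\sim x_{I,2}.$$

Finally, we find $\mu$ for $n=3$. By Lemma \ref{cox}, it is $1$ on the Coxeter elements, and hence on all elements of full support. By Lemma \ref{tr}(2), it vanishes on elements of length less than $3$. The only class left is that of $w_K$ with $K=\{2,3\}$.

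Identify $W/W_K$ with the vertices of the icosahedron, and let $d(w)$ be the graph distance between $W_K$ and $wW_K$. If $d(w)\le1$, then $w$ has a reduced word with at most one $s_1$, so $w\notin U_f$. As $d(ww_0)=3-d(w)$, we have $d\le1$ on $X_f$. So $d\le2$ on $W_KX_fX_f$, and $\mu(w_K)=0$. Thus $\mu=\tau_e$ with $W_e=A_1^3$.

\medskip
{\bf Type $I_2(m)$, $m\ge4$}

Here $f=g$ and $X_f=\{1,s_1,s_2\}$. Direct multiplication gives $X_f^2=X_e$ and $Z_f^2=Z_e$, where $W_e=I_2(m-2)$. \qed

\subsection*{1.6} We end with some explicit consequences and with two limits of the theorem. Let $\phi_1=\phi_2=1,\ \phi_3=2,\dots$ be the Fibonacci numbers. A path with $n$ vertices and labels $3$ has $\phi_{2n+1}$ subgraphs, and $\phi_{2n}$ of them contain a given end point. So the algebra of Corollary \ref{cor} has the following dimensions, to be compared with $2^{|I|}$ in \cite{He1}.
$$\begin{array}{cccc}
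A_n&B_n&D_n&I_2(m)\\ \hline
\phi_{2n+1}&2\phi_{2n}&4\phi_{2n-5}+9\phi_{2n-4}&m+2
\end{array}$$
$$\begin{array}{cccccc}
E_6&E_7&E_8&F_4&H_3&H_4\\ \hline
242&634&1660&43&19&50
\end{array}$$
For two cuts in type $A_n$ we have $Z_fZ_g=Z_{f\star g}$, with $f\star g$ given by \eqref{A}. In general $Z_fZ_g$ need not be a single $Z_e$. For example, if $f$ identifies the two vertices of $A_1^2$, then $Z_f^2=\pi_{w_0}+\eta_{w_0}$.

\medskip
{\bf Intersections.} If $J_1,\dots,J_r$ are pairwise disjoint, then $X_{p_{J_1}}\cap\dots\cap X_{p_{J_r}}$ is of the form $X_\Gamma$. So all such intersections commute with one another. This fails without disjointness. In the symmetric group $S_5$, let
$$Y_d=X_{p_{[1,4-d]}}\cap X_{p_{[d+1,4]}}=\{w;\ |w(i)-i|\le d\text{ for all }i\}.$$
The permutation $w=25314$ lies in $Y_1Y_2$, since $s_1s_4w=14325$. It does not lie in $Y_2Y_1$, because the entries $5$ and $1$ would both have to move to the third position.

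\medskip
{\bf Other surjections.} Theorem \ref{main}(a) does not extend to arbitrary surjective homomorphisms of $0$-Hecke monoids. Let $W=A_1^5$, with generators $a_1,a_2,b_1,b_2,c$. Let $f,g:W\to A_1^4$ fix the first four generators, with $f(c)=a_1a_2$ and $g(c)=b_1b_2$. Then the minimal elements outside $X_fX_g$ are the four elements $a_ib_jc$. On the other hand, for any surjection $e:W\to A_1^m$, each minimal element outside $X_e$ contains a generator that occurs in no other, namely one that is sent to a simple reflection. So $X_fX_g$ is not of the form $X_e$.

\end{document}
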